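\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{pro}[thm]{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\textsc{Definition}}
\newtheorem{rem}{\textsc{Remark}}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}[1]{\mathscr{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rank jumps by four on rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:\cc{E}\to\PP^1$ be any rational elliptic surface over a number field $k$. We prove that, over an extension of $k$ of absolutely bounded degree, infinitely many fibres have rank at least the geometric generic rank plus four. The four extra points come from a base change of genus one, and a base change of genus zero gives three. For the generic complex rational elliptic surface, we prove that both numbers are the largest that a Galois base change can achieve.
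\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $\pi:\cc{E}\to\PP^1$ be a rational elliptic surface over $k$. By this we mean a smooth projective geometrically rational surface with a relatively minimal genus one fibration and a section, all defined over $k$. Write $r$ for the rank of the generic fibre over $k(t)$ and $\bar r$ for its rank over $\bar k(t)$, so that $r\leq\bar r\leq 8$. By the specialization theorem of N\'eron and Silverman, the rank $r_t$ of the fibre above $t\in\PP^1(k)$ is at least $r$, with finitely many exceptions. We want to know by how much $r_t$ can exceed the generic rank infinitely often.

The usual method is to find a covering $C\to\PP^1$, with infinitely many rational points on $C$, such that $\cc{E}_C=\cc{E}\times_{\PP^1}C$ has new sections. By Faltings' theorem $C$ must have genus zero or one. N\'eron \cite{Ne} gained three sections in this way on particular surfaces of rank eight. Billard \cite{Bi} showed, by a different method, that $r_t\geq r+1$ infinitely often on non-isotrivial $\QQ$-rational surfaces. Salgado \cite[Theorems 1.3 and 1.4]{Sa} gained two sections by base change, under hypotheses on a $k$-minimal model and on the singular fibres. Loughran and Salgado \cite{LS} obtained $r_t\geq r+2$ on a non-thin set when $\cc{E}$ has a conic bundle over $k$ and at most one non-reduced fibre. Dias Costa and Salgado \cite{DS} reached $r+3$ when the conics of such a bundle all ramify at a non-reduced fibre. A general surface has no non-reduced fibre, so for it these theorems stop at a jump by two, however far $k$ is extended.

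This leaves the following questions.
\begin{itemize}
\item[1)] How large a jump can be obtained on \emph{every} rational elliptic surface, if a finite extension of $k$ is allowed?
\item[2)] Where is the limit of the base change method?
\item[3)] Do the larger jumps also occur over $k$ itself, on surfaces with no special geometry?
\end{itemize}

Our main theorem concerns question 1). It has no hypothesis on the minimal models or on the singular fibres.

\begin{thm}\label{main}
There is an absolute constant $N_0$ with the following property. For every rational elliptic surface $\pi:\cc{E}\to\PP^1$ over a number field $k$, there are an extension $K|k$ of degree at most $N_0$ and coverings $C_0\to\PP^1$ and $C_1\to\PP^1$ over $K$ such that:
\begin{itemize}
\item[i)] $C_0\simeq\PP^1_K$ and $\rank\cc{E}_{C_0}(K(C_0))\geq\bar r+3$;
\item[ii)] $C_1$ is an elliptic curve, $C_1(K)$ is infinite, and
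\[\rank\cc{E}_{C_1}(K(C_1))\geq\bar r+4.\]
\end{itemize}
The surfaces $\cc{E}_{C_0}$ and $\cc{E}_{C_1}$ are non-split, and the coverings have degree at most $24$. If $\cc{E}$ has at least three singular fibres over $\bar k$, both coverings can be taken geometrically Galois with group $(\ZZ/2\ZZ)^2$.
\end{thm}

Specializing along $C_1$ gives the following.

\begin{cor}\label{fibres}
With $\cc{E}$ and $K$ as in Theorem \ref{main},
\[\#\{t\in\PP^1(K);\ \rank\cc{E}_t(K)\geq\bar r+4\}=\infty.\]
\end{cor}

\begin{rem}
The jump is measured from the geometric rank $\bar r$, so no part of it comes from sections of $\pi$ that become rational over $K$. For instance, every rational elliptic surface with irreducible fibres has infinitely many fibres of rank at least $12$ over $K$.
\end{rem}

The next theorem answers question 2) for Galois coverings of the generic surface. This class of coverings contains the fibred products of double coverings used in \cite{Ne,Sa,LS,DS} to gain two or three sections. We call a complex rational elliptic surface $y^2=x^3+Ax+B$ \emph{generic} if the twelve coefficients of the binary forms $A$ and $B$, of degrees $4$ and $6$, are algebraically independent over $\QQ$. Such a surface has rank $8$ over $\CC(t)$.

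\begin{thm}\label{upper}
Let $\cc{E}$ be a generic rational elliptic surface. Let $C\to\PP^1$ be a covering over $\CC$, of any degree and any genus, with $b\leq4$ branch points. Then
\[\rank\cc{E}_C(\CC(C))\leq 8+b.\]
For each of $b=2,3,4$ there is a covering for which equality holds.
\end{thm}

\begin{cor}\label{sharp}
Let $\cc{E}$ be generic. The maximum of $\rank\cc{E}_C(\CC(C))$ over all Galois coverings $C\to\PP^1$ is $8+3$ for $C$ of genus zero and $8+4$ for $C$ of genus one.
\end{cor}

\begin{rem}
The covering in Theorem \ref{upper} may depend on $\cc{E}$ in any way. Ellenberg \cite{El} and P\'al \cite{Pal} bound the rank of elliptic surfaces after Galois base change, but over $\CC$ their bounds grow with the group. Ulmer \cite{Ul} showed that a very general elliptic surface over $\PP^1$ with $p_g\geq2$ gains no section under a base change of genus zero.
\end{rem}

For question 3), we show that the surfaces needing no field extension lie in no proper subvariety of the parameter space.

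\begin{thm}\label{ground}
Let $k$ be a number field. Consider the rational elliptic surfaces $y^2=x^3+Ax+B$ over $k$ that admit a covering $C\to\PP^1$ with $C(k)$ infinite and $\rank\cc{E}_C(k(C))\geq r+4$. Their coefficients $(A,B)$ form a Zariski dense subset of $\Aff^{12}$.
\end{thm}

\begin{rem}
We do not know whether one can always take $K=k$ in Corollary \ref{fibres}, with $r$ in place of $\bar r$. Even a jump by one over $k$ would give the Zariski density of rational points on all del Pezzo surfaces of degree one, which is open; see \cite[Remark 2]{Sa}. Unlike the sets in \cite{LS,DS}, the sets of fibres we produce are thin, and our proof gives no numerical value for $N_0$. Theorem \ref{upper} leaves open the non-Galois coverings of genus at most one with five or more branch points, and special surfaces can exceed its bound.
\end{rem}

Sections 2 and 3 collect what we need from geometry and arithmetic. Theorem \ref{main} is proved in Section 4. The key proposition there uses periods of K3 surfaces to show that a single double covering, with well chosen branch points, already gives two new sections. In Section 5 we prove Theorem \ref{upper} by deforming the surface while the covering stays fixed. Section 6 contains the proof of Theorem \ref{ground}. The surfaces with only two singular fibres are treated in the appendix.

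\section{Geometric preliminaries}

In this section $L$ is an algebraically closed field of characteristic zero. We refer to \cite{Mi,Sh} for the standard facts on elliptic surfaces.

\subsection{Base change}\label{bc}

A covering is a finite morphism of smooth, projective, geometrically connected curves. A base-changed or twisted surface is always replaced by its relatively minimal model. A surface with a singular fibre is non-split.

Let $E$ be an elliptic curve over $L(t)$, and let $g_1,\dots,g_n\in L(t)^*$ be independent modulo squares. Let $C$ be the curve with function field $L(t,\sqrt{g_1},\dots,\sqrt{g_n})$, and write $E^g$ for the quadratic twist of $E$ by $g$. Decomposing $E(L(C))\otimes\QQ$ under the Galois group gives
\begin{equation}\label{twists}
\rank E(L(C))\geq\rank E(L(t))+\sum_{i=1}^n\rank E^{g_i}(L(t)).
\end{equation}

A Galois covering of $\PP^1$ with group $G$ and ramification indices $e_1,\dots,e_b$ satisfies
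\begin{equation}\label{hurwitz}
2g(C)-2=|G|\Big(-2+\sum_{i=1}^b(1-1/e_i)\Big).
\end{equation}
Hence $b\leq3$ if $g(C)=0$, and $b\leq4$ if $g(C)=1$. When $G=(\ZZ/2\ZZ)^n$, the genus is zero for $b=3$ and one for $b=4$.

\subsection{Weierstrass equations and singular fibres}\label{weier}

Rational elliptic surfaces are given by the equations $y^2=x^3+Ax+B$ in which $A$ and $B$ are binary forms of degrees $4$ and $6$, the form $4A^3+27B^2$ is non-zero, and no point has both $\ord A\geq4$ and $\ord B\geq6$. These pairs form an open subscheme $\cc{W}\subset\Aff^{12}_\QQ$.

For any elliptic curve $y^2=x^3+Ax+B$ over the function field of a curve over $L$, we define the \emph{weight} at a place to be the fractional part of $\min(\ord A/4,\ord B/6)$. It does not depend on the equation, and it is determined by the Kodaira type:
\[
\begin{array}{c|cccccccc}
\text{type}&I_n\ (n\geq0)&II&III&IV&I_n^*\ (n\geq0)&IV^*&III^*&II^*\\ \hline
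\text{weight}&0&1/6&1/4&1/3&1/2&2/3&3/4&5/6
\end{array}
\]
The following facts are read off from the equation.
\begin{itemize}
\item[a)] Modulo $\ZZ$, a base change of ramification index $\mu$ multiplies the weight by $\mu$, and a twist by $g$ adds $\frac12\ord g$ to it.
\item[b)] At a place of weight $1/4$ or $3/4$, the function $j-1728$ vanishes. At a place of weight $1/6$ or $5/6$, the function $j$ vanishes. At a place of weight $1/3$, the function $j$ vanishes to order at least two.
\end{itemize}

Suppose the base is $\PP^1_L$, and that there are $n_{\rm m}$ multiplicative and $n_{\rm a}$ additive fibres, not both zero. The Euler number of the surface is $12\chi$, where $\chi$ is a positive integer. Adding up the local Euler numbers gives
\begin{equation}\label{chi}
\chi=\frac{\deg j}{12}+(\text{sum of the weights}).
\end{equation}
The surface is rational if $\chi=1$ and K3 if $\chi=2$. The Shioda--Tate formula and the inequality $\rho\leq b_2=12\chi-2$ give
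\begin{equation}\label{st}
\rank E(L(t))\leq n_{\rm m}+2n_{\rm a}-4,\quad\text{with equality if }\chi=1.
\end{equation}

\subsection{The N\'eron--Tate height in families}

\begin{lem}\label{spread}
Let $Y$ be an integral variety in characteristic zero. Consider an elliptic surface over its function field that has a singular fibre, together with linearly independent sections $s_1,\dots,s_n$. Over a dense open subset of $Y$, these specialize to elliptic surfaces with the same geometric types of singular fibres and to linearly independent sections.
\end{lem}

\begin{proof}
We may replace $Y$ by a generically finite cover, and so assume that all fibre components are defined over its function field. Over a dense open subset, the surface spreads out to a smooth projective family with constant fibre types, and the sections and fibre components spread out to flat families of divisors. Their intersection numbers are then constant. By Shioda's formula \cite[Theorem 8.6]{Sh}, these numbers determine the height pairings $\langle s_i,s_j\rangle$. So the Gram determinant is constant and non-zero.
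\end{proof}

\section{Arithmetic preliminaries}

We use the two specialization theorems in the following form.

\begin{thm}\label{spec}
Let $K$ be a number field.
\begin{itemize}
\item[i)] \emph{(Silverman \cite[Theorem III.11.4]{Si})} For a non-split elliptic surface over a curve $C$, both defined over $K$, specialization is injective on the Mordell--Weil group at all but finitely many points of $C(K)$.
\item[ii)] \emph{(N\'eron, see \cite[\S11.1]{Se})} For an elliptic curve over $K(\Aff^n)$, specialization is injective on the Mordell--Weil group outside a thin subset of $K^n$. In particular, it is injective on a Zariski dense subset.
\end{itemize}
\end{thm}

\begin{lem}\label{points}
Let $C\to\PP^1$ be a covering of degree $d$ over a number field $K$, with $g(C)\leq1$. Then $C$ has infinitely many points over some extension of $K$ of degree at most $2d$.
\end{lem}

\begin{proof}
The curve has a point over an extension $K'$ of degree at most $d$, and this settles genus zero. In genus one, take a Weierstrass equation over $K'$. The infinitely many points with $x\in K'$ have degree at most two over $K'$. By Northcott's theorem only finitely many of them are torsion. Adjoin the coordinates of one that is not.
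\end{proof}

\section{Proof of Theorem \ref{main}}

We first construct the coverings over $\CC$, and then descend to a number field of bounded degree.

\subsection{A key proposition}

Let $\cc{E}$ be a complex rational elliptic surface, and let $S\subset\PP^1$ be the set of points below its singular fibres. For a pair $z=(t_1,t_2)$ of distinct points of $\PP^1\setminus S$, let $\cc{E}^z$ be the twist of $\cc{E}$ by a function with divisor $t_1-t_2$. It has the singular fibres of $\cc{E}$ above $S$, and fibres of type $I_0^*$ above $t_1$ and $t_2$. By \eqref{chi} it is a K3 surface.

The last step of the next proof is Green's density argument for Noether--Lefschetz loci \cite[\S5.3.4]{Vo2}. Oguiso \cite{Og} used density of this kind to study Mordell--Weil ranks in families of K3 surfaces. See also \cite{Park} for dense loci of prescribed rank in the moduli of elliptic surfaces.

\begin{pro}\label{key}
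Suppose $\#S\geq3$. Let $P$ be an irreducible subvariety, of dimension $e\in\{1,2\}$, of the variety of pairs of distinct points of $\PP^1\setminus S$. Then the points $z\in P$ with $\rank\cc{E}^z(\CC(t))\geq e$ are dense in $P$ for the complex topology.
\end{pro}

\begin{proof}
We may replace $P$ by a dense Zariski open subset. So we assume that $P$ is smooth, that the $\cc{E}^z$ form a smooth projective family, and that the classes of the zero section and of the fibre components are locally constant.

Over a small ball $U\subset P$, identify the groups $H^2(\cc{E}^z,\ZZ)$ with one another. Let $V\subset H^2(\cc{E}^z,\QQ)$ be the orthogonal complement of the zero section and the fibre components. Let $\eta(z)\in V_\CC$ be the class of a non-zero holomorphic two-form, chosen holomorphically in $z$. The Lefschetz $(1,1)$ theorem and the Shioda--Tate formula give
\begin{equation}\label{nl}
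\rank\cc{E}^z(\CC(t))=\dim_\QQ\{\gamma\in V;\ (\gamma.\eta(z))=0\}.
\end{equation}

\textbf{1) The period map has countable fibres.} Consider a set of points $z\in U$ with the same $[\eta(z)]\in\PP(V_\CC)$. By the Torelli theorem \cite[Chapter 7]{Hu}, the corresponding K3 surfaces are all isomorphic. An elliptic fibration on a K3 surface is determined by the class of a fibre, up to an automorphism of the base. So there are only countably many fibrations, and the sets of critical values $S\cup\{t_1,t_2\}$ lie in countably many $\mathrm{PGL}_2(\CC)$-orbits. A M\"obius transformation is determined by the preimages of three points of $S$. Hence each orbit has only finitely many members containing $S$, which proves the claim.

It follows that the period map is an immersion at some point $z_0\in U$.

\textbf{2) Rational classes of type $(1,1)$.} Let $\partial_1,\dots,\partial_e$ be coordinate vector fields on $U$. Differentiating $(\eta.\eta)=0$ shows that the $\partial_l\eta(z_0)$ lie in $\CC\eta(z_0)\oplus V^{1,1}$, the Hodge decomposition being taken at $z_0$. By the choice of $z_0$, their components in $V^{1,1}$ are linearly independent. The space $V^{1,1}$ is spanned by real classes, and the intersection form is non-degenerate on it. Hence there are $\gamma_1,\dots,\gamma_e\in V_\RR$ with
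\[(\gamma_i.\eta(z_0))=0\ \text{ for all }i,\qquad\det\big((\gamma_i.\partial_l\eta(z_0))\big)_{i,l}\neq0.\]
Choose $\gamma_i'\in V$ close to $\gamma_i$. The $\gamma_i'$ are linearly independent. By the implicit function theorem, the $e$ equations $(\gamma_i'.\eta(z))=0$ have a common solution $z\in U$. By \eqref{nl} the rank at $z$ is at least $e$.
\end{proof}

\subsection{Construction of the coverings}

\begin{pro}\label{complex}
Let $\cc{E}$ be a complex rational elliptic surface of rank $\bar r$. For $g=0$ and $g=1$ there is a covering $C_g\to\PP^1$, of genus $g$ and degree at most $24$, such that $\cc{E}_{C_g}$ has a singular fibre and rank at least $\bar r+3+g$. If $\#S\geq3$, it can be taken Galois with group $(\ZZ/2\ZZ)^2$ and with $3+g$ branch points.
\end{pro}

\begin{proof}
The case $\#S\leq2$ is in the appendix, so let $\#S\geq3$. Proposition \ref{key} with $e=2$ gives two disjoint pairs $(t_1,t_2)$ and $(t_3,t_4)$ whose twists both have rank at least two. Applied to the curve of pairs with first entry $t_1$, it gives a point $t_5\neq t_2$ such that the twist at $(t_1,t_5)$ has rank at least one.

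Let $C_1$ be the compositum of the double coverings branched at $\{t_1,t_2\}$ and $\{t_3,t_4\}$. Let $C_0$ be the compositum of those branched at $\{t_1,t_2\}$ and $\{t_1,t_5\}$. The genera are given by \eqref{hurwitz} and the ranks by \eqref{twists}. Neither covering ramifies above $S$, so singular fibres remain.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{fibres}}

Let $Y$ be an integral closed subscheme of the parameter space $\cc{W}\subset\Aff^{12}_\QQ$. Embed $\QQ(Y)$ in $\CC$, and apply Proposition \ref{complex} to the surface given by the generic point of $Y$. The two coverings, their automorphisms, and the $\bar r+3$ and $\bar r+4$ independent sections are defined over a finitely generated extension of $\QQ(Y)$. This is the function field of a variety $Y'$ dominating $Y$.

After shrinking $Y'$, the coverings spread out with constant degree and genus. By Lemma \ref{spread} we may also assume that the sections remain independent at every point of $Y'$, and that the fibre types of $\cc{E}$ and of its two base changes are constant. Then $\#S$ is constant, and so is $\bar r$ by \eqref{st}.

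The closure of a closed point of the generic fibre of $Y'\to Y$ is finite and flat, of some degree $n_Y\geq1$, over a dense open subset $Y^\circ\subset Y$. So, for every number field $k$, every point of $Y^\circ(k)$ lifts to $Y'$ over an extension of degree at most $n_Y$. Over that extension the corresponding surface has the required coverings and sections.

By Noetherian induction, $\cc{W}$ is a finite union of such sets $Y^\circ$. Let $n$ be the largest of the corresponding $n_Y$. Applying Lemma \ref{points} to $C_0$ and then to $C_1$ proves the theorem with $N_0=48^2n$. The corollary follows from Theorem \ref{spec} i), applied to $\cc{E}_{C_1}$. \qed

\section{Proof of Theorem \ref{upper}}

Fixing a covering with $b$ branch points uses up at most $b$ of the twelve parameters of a generic surface. The new sections therefore survive in a large family of surfaces over one fixed covering. We show that, if there are more than $b$ of them, then on a large subfamily some of them come from a single elliptic curve over a ruled surface. Intersection theory on that surface then gives a contradiction.

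\subsection{Families over a fixed covering}

Let $\cc{A}=\CC^{12}$ be the space of pairs $(A,B)$, and let $\cc{A}^\circ$ be the open subset where $AB$ has ten distinct roots in $\PP^1$. A surface in $\cc{A}^\circ$ has weight zero at every place. Its invariant $j=6912A^3/(4A^3+27B^2)$ has degree $12$, and
\begin{equation}\label{orders}
\text{all zeros of $j$ have order $3$, and all zeros of $j-1728$ have order $2$.}
\end{equation}
The function $j$ determines $(A,B)$ up to the scaling $(z^4A,z^6B)$, $z\in\CC^*$. To a point $(x,y)$ we attach the quantity $u=xA/B$, which is unchanged by isomorphisms of short Weierstrass equations.

Fix a Galois covering $\varphi:C\to\PP^1$ over $\CC$, with group $G$.

\begin{dfn}
A \emph{family with $n$ new sections} consists of a smooth irreducible variety $\cc{B}$, a morphism $\beta\mapsto(A_\beta,B_\beta)$ from $\cc{B}$ to $\cc{A}^\circ$, and points $s_1,\dots,s_n$ over $\CC(\cc{B}\times C)$ of the resulting elliptic curve $E$, such that:
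\begin{itemize}
\item[i)] the map $\beta\mapsto j_\beta$ has finite fibres;
\item[ii)] for every $\beta$, the $s_i$ specialize to linearly independent points of $E_\beta(\CC(C))$ whose traces under $G$ are zero.
\end{itemize}
The family is \emph{special} if the functions $u(s_i)\in\CC(\cc{B}\times C)$ are algebraic over the subfield $\CC(t,j)$.
\end{dfn}

\subsection{Reduction to special families}

The kernel bundle $M$ in the next proof is the one used by Ein \cite{Ein} and Voisin \cite{Vo1} to study subvarieties of general hypersurfaces.

\begin{pro}\label{reduction}
Let $b\leq4$. Suppose there is a family of dimension $11-b$ with more than $b$ new sections. Then there is a special family of dimension $N$ with $m$ new sections, where
\[m\geq1,\qquad N\geq3,\qquad N+m\geq8.\]
\end{pro}

\begin{proof}
Let $\cc{B}$ be the given family, and let $W\subset E(\CC(\cc{B}\times C))\otimes\QQ$ be the span of the $G$-conjugates of its sections. Then $\dim W>b$ and $W^G=0$. The pulled back Weierstrass equation is minimal, so the points that avoid the singular points of its fibres form a subgroup of finite index. Choose a $G$-stable lattice $\Lambda$ of such points that spans $W$. After shrinking $\cc{B}$, every $s\in\Lambda$ is a section of the smooth locus of the Weierstrass model over all of $\cc{B}\times C$. By Lemma \ref{spread} we may also assume that $\Lambda$ specializes injectively at every $\beta$.

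Extend the family and its sections to $\widetilde{\cc{B}}=\cc{B}\times\Gm$ by scaling. The map $\widetilde{\cc{B}}\to\cc{A}$ is $\Gm$-equivariant and has finite fibres. After shrinking $\cc{B}$ again, its differential is injective everywhere.

\textbf{1) The derivative of a section.} Fix $\beta\in\cc{B}$, and let $T\subset\cc{A}$ be the tangent space of $\widetilde{\cc{B}}$ at $(\beta,1)$. It has dimension $12-b$. On $\PP^1$ put
\[M=\ker\big(T\otimes\OO\longrightarrow\OO(4)\oplus\OO(6)\big).\]
The evaluation map has generic rank two. Indeed, $T$ contains $(4A_\beta,6B_\beta)$, which vanishes nowhere, so an element of $\cc{A}$ that is pointwise proportional to it is a constant multiple of it. Thus $M$ is a subbundle of $T\otimes\OO$ of rank $10-b$ and degree at least $-10$, with $H^0(M)=0$. Writing $M=\bigoplus\OO(-a_i)$ with $a_i\geq1$, we find
\begin{equation}\label{hom}
\dim\Hom(M,\OO(-2))=\sum(a_i-1)\leq b.
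\end{equation}

Trivialize $\OO(1)$ locally. Then $s\in\Lambda$ defines, locally on $C$, a morphism $\sigma_s$ from $\widetilde{\cc{B}}\times C$ to the smooth locus of the universal Weierstrass cubic over $\Aff^2$. Let $p\in C$ and $\xi\in M_{\varphi(p)}$. The tangent vector $(\xi,0)$ has zero image in $\Aff^2$, so $d\sigma_s(\xi,0)$ is tangent to a fibre. Let $\lambda_s(\xi)$ be the value of the invariant differential $dx/y$ on it. Since $x$ and $y$ transform as sections of $\OO(2)$ and $\OO(3)$, we obtain a homomorphism of vector bundles on $C$,
\[\lambda_s:\varphi^*M\longrightarrow\varphi^*\OO(-1).\]
The map $s\mapsto\lambda_s$ is $G$-equivariant. It is additive because $dx/y$ is invariant. So the $\lambda_s$ together define a homomorphism on $\PP^1$,
\[\lambda:M\longrightarrow\cc{V}(-1),\qquad\cc{V}=\Hom_G(W,\varphi_*\OO_C).\]
The vector bundle $\cc{V}$ has rank $\dim W$ and does not depend on $\beta$.

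\textbf{2) A linear relation.} We have $H^0(\cc{V})=\Hom_G(W,\CC)=0$, so $\cc{V}^\vee(-1)$ is generated by global sections. Fix $t_0\in\Aff^1$ that is not a branch point. Choose a subspace $\Omega\subset H^0(\cc{V}^\vee(-1))$ of dimension $b+1$ that injects into the fibre at $t_0$. For $\omega\in\Omega$, the composite $\omega\circ\lambda$ lies in $\Hom(M,\OO(-2))$. By \eqref{hom} it vanishes for some $\omega\neq0$. The same argument applies over the generic point of $\cc{B}$. After shrinking $\cc{B}$, we therefore get a morphism
\[\alpha:\cc{B}\longrightarrow\PP(\Omega)\]
such that $\alpha(\beta)\circ\lambda=0$ for every $\beta$.

Away from the ramification points, $\varphi^*\cc{V}^\vee=W\otimes_\QQ\OO_C$. Trivializing $\OO(-1)$ over $\Aff^1$, we may therefore view $\Omega$ inside $W\otimes_\QQ\CC(C)$. For a $\QQ$-subspace $W'\subset W$, put $\Omega(W')=\Omega\cap(W'\otimes_\QQ\CC(C))$. Evaluation at a point above $t_0$ shows that $\dim\Omega(W')\leq\dim W'$.

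Let $W'$ be the smallest subspace with $\alpha(\cc{B})\subset\PP(\Omega(W'))$, and let $s_1,\dots,s_m\in\Lambda$ be a basis of it. Then $m\geq1$. As $W'$ has only countably many proper subspaces $W''$, some value $[\omega]$ of $\alpha$ lies in none of the $\PP(\Omega(W''))$. This means that
\[\omega=\sum_{i=1}^m s_i\otimes\omega_i,\]
with $\omega_1,\dots,\omega_m\in\CC(C)$ linearly independent over $\QQ$. Let $\cc{L}$ be the smooth locus of an irreducible component of $\alpha^{-1}([\omega])$, taken with its reduced structure. Its dimension satisfies
\[N\geq11-b-\min(m-1,b).\]
Hence $N\geq11-2b\geq3$ and $N+m\geq12-b\geq8$.

\textbf{3) The family $(\cc{L};s_1,\dots,s_m)$ is special.} Put $\widetilde{\cc{L}}=\cc{L}\times\Gm$, and consider the dominant rational map
\[\widetilde{\cc{L}}\times C\dashrightarrow\Aff^2\times C,\qquad(\tilde\beta,p)\longmapsto\big(A_{\tilde\beta}(\varphi(p)),B_{\tilde\beta}(\varphi(p)),p\big).\]
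Take a very general point $(A_0,B_0,p)$ of the target. Then the elliptic curve $E_0:y^2=x^3+A_0x+B_0$ has no complex multiplication, and the numbers $\omega_i(p)$ are linearly independent over $\QQ$. Let $\Phi$ be an irreducible component of the fibre above this point. The sections define a map $\Phi\to E_0^m$. The relation $\omega\circ\lambda=0$ is preserved by scaling, and it says that the invariant form
\[\sum_{i=1}^m\omega_i(p)\,\frac{dx_i}{y_i}\]
pulls back to zero on $\Phi$. So this form vanishes on the abelian subvariety generated by the differences of points in the image of $\Phi$. Since $E_0$ has no complex multiplication, the tangent space of that subvariety is a subspace of $\CC^m$ defined over $\QQ$. By the independence of the $\omega_i(p)$ it is zero. Thus the $s_i$ are constant on $\Phi$.

It follows that, on $\widetilde{\cc{L}}\times C$, the differential $du(s_i)$ is a combination of $dt$, $dA$, $dB$, or equivalently of $dt$, $dj$, $dB$. The functions $u(s_i)$, $t$ and $j$ are invariant under scaling, and $B$ is not, so the coefficient of $dB$ is zero. Hence $u(s_i)$ is algebraic over $\CC(t,j)$.
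\end{proof}

\subsection{Special families and ruled surfaces}

\begin{pro}\label{special}
A special family of dimension $N\geq3$ with $m\geq1$ new sections satisfies $N+m\leq7$.
\end{pro}

\begin{proof}
Let $\cc{L}$ be the family, and put $u_i=u(s_i)$.

\textbf{1) Descent to a surface.} Let $R$ be the algebraic closure of $\CC(t,j)$ in $\CC(\cc{L}\times\PP^1)$. It is the function field of a surface. The extension $\CC(\cc{L}\times\PP^1)|R$ is regular. So the field $R'=R\otimes_{\CC(t)}\CC(C)$ is algebraically closed in $\CC(\cc{L}\times C)$, and it contains the $u_i$.

Put $c=A^3/B^2\in\CC(j)$ and $h=u_1^3+cu_1+c\in R'$. The equation of $E$ reads $y^2=(B/A)^3(u^3+cu+c)$. In the coordinates $u$ and $y'=y/y(s_1)$ it becomes
\[E':\quad h\,y'^2=u^3+cu+c.\]
This curve is defined over $R'$. So are the points $s_i$, because their coordinates are algebraic over $R'$. For $g\in G$, the ratio $g(h)/h$ is the square of $g(y(s_1))/y(s_1)$, so it is a square in $R'$. Hence $E'$ is isomorphic over $R'$ to each of its $G$-conjugates.

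\textbf{2) The surface is ruled.} Let $\Sigma$ be a smooth projective model of $R$ on which $t$ is a morphism. The fibres of $t$ are connected. The dominant rational map $\cc{L}\times\PP^1\dashrightarrow\Sigma$ gives, for general $\beta$, a section $\Gamma_\beta$ of $t$ on which $j$ restricts to $j_\beta$. These sections form a family of dimension $N$, and we write $\Gamma$ for their numerical class. Infinitely many of them pass through a general point, so $\Gamma^2>0$ on every such model. On a relatively minimal fibration of genus at least one, the relative canonical class is nef, so every section has non-positive self-intersection. Hence the fibres of $t$ have genus zero.

Blowing up a point common to all general $\Gamma_\beta$ lowers $\Gamma^2$. So after finitely many blow ups there is no such point. Now contract, in each fibre, all components other than the one that meets $\Gamma$. We reach a Hirzebruch surface $\Sigma=\mathbb{F}_a$ on which a general $\Gamma_\beta$ avoids any given finite set.

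Let $F$ be a fibre and $Z$ a section with $Z^2=-a\leq0$. Write $\Gamma\equiv Z+dF$ and $d'=(\Gamma.Z)=d-a$. Then $0\leq d'\leq d$ and $\Gamma^2=d+d'$, so $d\geq1$. Every curve $H$ that does not contain $Z$ satisfies
\begin{equation}\label{inter}
(H.\Gamma)=(H.Z)+d\,(H.F)\geq d\,(H.F).
\end{equation}
Let $\delta\geq1$ be the degree of $j$ on a general fibre. Apply \eqref{inter} to a general member of the pencil defined by $j$. Since $\Gamma_\beta$ avoids the base points of this pencil and $\deg j_\beta=12$, we get
\begin{equation}\label{twelve}
\delta d\leq12.
\end{equation}

\textbf{3) Tangency conditions.} Let $L$ be an algebraic closure of $\CC(C)$. Over $L$, the generic fibre of $\Sigma\to\PP^1$ is a line, whose function field $L(v)$ contains $R'$. The curve $E'$ over $L(v)$ has a $j$-invariant of degree $\delta$ and rank at least $m$. By step 1), places that are conjugate over $\CC(t)$ have the same weight. So every irreducible curve $H\subset\Sigma$ other than a fibre has a weight $w_H$, which is the weight of $E'$ at each of the $(H.F)$ corresponding places.

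Let $\beta$ be general, and suppose $\Gamma_\beta$ meets a curve $H$ with $w_H>0$ at a point with multiplicity $\mu$. We claim that
\begin{equation}\label{contact}
\mu w_H\in\ZZ\qquad\text{and}\qquad w_H\in\{1/2,\,2/3\}.
\end{equation}
The point lies outside any given finite subset of $H$. In particular it does not lie above a branch point of $\varphi$. Moreover, near its preimages in $\Sigma\times_{\PP^1}C$, the Weierstrass coefficients $ch^2$ and $ch^3$ of $E'$ are units times powers of a local equation of $H$. The restriction of $E'$ to $\Gamma_\beta\times_{\PP^1}C$ therefore has weight $\mu w_H$ modulo $\ZZ$ there. This restriction is $E_\beta$ over $\CC(C)$, whose weights are zero. So $\mu w_H\in\ZZ$.

Now use fact b) of Subsection \ref{weier}. A weight $1/4$ or $3/4$ would give a zero of $j_\beta-1728$ of order at least $4$. A weight $1/6$, $1/3$ or $5/6$ would give a zero of $j_\beta$ of order at least $6$. Both contradict \eqref{orders}, and this proves \eqref{contact}. In particular $\mu-1\geq\mu w_H$.

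For general $\beta$, the tangent space $T_\beta\cc{L}$ injects into the space of sections of the normal bundle of $\Gamma_\beta$, which has degree $d+d'$. The contact orders with the curves $H$ are constant near $\beta$. In local coordinates $(t,\zeta)$ in which $H$ is $\zeta=0$, the curve $\Gamma_\beta$ is given by $\zeta=(t-\tau(\beta))^\mu\cdot(\text{unit})$. The derivatives of this expression with respect to $\beta$ vanish to order at least $\mu-1$ at the point of contact. Put
\[w_0=w_Z,\qquad w=\sum_{H\neq Z}w_H\,(H.F).\]
Counting sections with these prescribed zeros, and using \eqref{inter}, we obtain
\begin{equation}\label{count}
N-1\leq d+d'-\sum_Hw_H\,(H.\Gamma)\leq(1-w)d+(1-w_0)d'.
\end{equation}
By \eqref{chi}, the number $\chi=\delta/12+w+w_0$ is a positive integer. From \eqref{count}, \eqref{twelve} and $d'\leq d$ we get
\begin{equation}\label{chain}
2\leq N-1\leq(2-w-w_0)d=(2-\chi)d+\frac{\delta d}{12}\leq(2-\chi)d+1.
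\end{equation}
Therefore $\chi=1$ and $N\leq d+2$.

\textbf{4) The case $N=d+2$ does not occur.} In this case all the upper bounds in \eqref{count} and \eqref{chain} are equalities. So $a=0$ and $\delta d=12$, and $(H.Z)=0$ whenever $w_H>0$. Thus $\Sigma=\PP^1\times\PP^1$, and we may take $v$ to be the second coordinate. The function $j$ depends only on $v$, and the curves of positive weight are fibres of $v$.

Over $L(v)$, the curve $E'$ is the twist by $h$ of a curve defined over $\CC(v)$. Both curves have weight zero at the places outside $\PP^1(\CC)$, so $h$ has even order at those places. Hence $h$ is an element of $\CC(v)$ times a square of $L(v)$, and $E'$ is isomorphic over $L(v)$ to a curve $E''$ defined over $\CC(v)$. Since $E''$ is not isotrivial, $E''(L(v))=E''(\CC(v))$. So $u_1=u(s'')$ for a point $s''\in E''(\CC(v))$.

Pull $E''$ back along the map $v:\Gamma_\beta\to\PP^1$. We get a curve over $\CC(t)$ with invariant $j_\beta$, and by \eqref{contact} all its weights are zero. It is therefore the twist of $E_\beta$ by a function of even order everywhere, so it is isomorphic to $E_\beta$ over $\CC(t)$. The pull-back of $s''$ has the same value of $u$ as the specialization of $s_1$, so the two points agree up to sign. The specialization of $s_1$ is then $G$-invariant. This is impossible for a point of infinite order and trace zero.

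\textbf{5) The remaining cases.} We now have $3\leq N\leq d+1$, so $d\geq2$ and $\delta\leq6$. Moreover
\[0<w+w_0=1-\delta/12<1.\]
By \eqref{inter}, every curve $H\neq Z$ of positive weight meets $\Gamma_\beta$, so its weight is $1/2$ or $2/3$. Hence $E'$ has at most one additive place other than that of $Z$, and it has one or two additive places in all. It has at most $\delta$ multiplicative places.

\emph{One additive place.} By \eqref{st} we have $1\leq m\leq\delta-2$. Thus $3\leq\delta\leq6$, and
\[N+m\leq\frac{12}{\delta}+\delta-1\leq7.\]

\emph{Two additive places.} By \eqref{st} we have $m\leq\delta$. Here $w\in\{1/2,2/3\}$ and $0<w_0<1/2$. By \eqref{contact}, the curve $Z$ does not meet $\Gamma_\beta$, so $d'=0$. Then \eqref{count} gives
\[2\leq N-1\leq(1-w)d\leq6/\delta,\]
so $\delta\leq3$. If $\delta$ is $2$ or $3$, then $N+m\leq1+6/\delta+\delta=6$. If $\delta=1$, then $w+w_0=11/12$. Since $5/12$ is not a weight, $w=2/3$. Hence $N\leq5$ and $N+m\leq6$.
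\end{proof}

\subsection{Proof of Theorem \ref{upper} and Corollary \ref{sharp}}

Replacing the covering by its Galois closure keeps the branch points and does not lower the rank. So we may assume it is Galois, with group $G$. Suppose the rank exceeds $8+b$. The $G$-invariant points have rank $8$, so there are $b+1$ independent points of trace zero.

Let $k_0\subset\CC$ be the algebraic closure of the field generated by the branch points. It has transcendence degree at most $b$ over $\QQ$, and the covering and the action of $G$ are defined over it. The coefficients of $A$, of $B$ and of the $b+1$ points generate over $k_0$ the function field of a variety. This variety maps to $\cc{A}$, and its image has dimension at least $12-b$ because $\cc{E}$ is generic. So the functions $j$ that it parametrizes form a family of dimension at least $11-b$.

Extend scalars from $k_0$ to $\CC$, and shrink the variety so that it maps to $\cc{A}^\circ$ and Lemma \ref{spread} applies. Then take a smooth irreducible locally closed subvariety of dimension $11-b$ on which $\beta\mapsto j_\beta$ has finite fibres. This is a family with $b+1$ new sections. By Propositions \ref{reduction} and \ref{special} no such family exists, and this proves the bound.

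Equality is attained for $b=2$ by Proposition \ref{key}. For $b=3$ and $b=4$ it is attained by the Galois coverings of Proposition \ref{complex}, which have genus zero and one. Corollary \ref{sharp} now follows from \eqref{hurwitz}. \qed

\section{Proof of Theorem \ref{ground}}

On a general surface, double coverings with two new sections can be seen directly. They come from two conics of one conic bundle that have the same branch points.

Let $f(t,X)$ be a polynomial of degree at most $2$ in $t$ and at most $4$ in $X$. Let $I$ and $J$ be its classical invariants as a quartic in $X$. They have degrees at most $4$ and $6$ in $t$, and the Jacobian of $Y^2=f(t,X)$ is
\[y^2=x^3-27Ix-27J.\]

The map $f\mapsto(-27I,-27J)$ is dominant. To see this, let $(A,B)\in\cc{A}^\circ$. The surface comes from a pencil of plane cubics \cite{Mi}. Place a base point at the origin, and restrict the pencil to the line of slope $X$. The two residual points satisfy an equation $c_3\xi^2+c_2\xi+c_1=0$, where $c_i$ has degree at most $1$ in $t$ and at most $i$ in $X$. So the generic fibre is birational to $Y^2=f$, with $f=c_2^2-4c_1c_3$. Hence $(-27I,-27J)=(g^4A,g^6B)$ for some $g\in\CC(t)$. As $A$ has simple roots, $g$ has no poles and is constant. Rescaling $f$ makes it $1$.

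A general $f$ defines a map $X\mapsto[f(\,\cdot\,,X)]$ to the projective plane of quadratic polynomials. Its image is a general rational plane quartic, which has three nodes. Choose two of them. They are represented by monic quadratics $q_1$ and $q_2$, with preimages $X_1,X_2$ and $X_3,X_4$. Let $\ell_1,\dots,\ell_4$ be the cubic Lagrange polynomials of $X_1,\dots,X_4$. Then
\begin{equation}\label{param}
f=q_1(t)\big(z_1^2\ell_1+z_2^2\ell_2\big)+q_2(t)\big(z_3^2\ell_3+z_4^2\ell_4\big)+q_3(t)\prod_{i=1}^4(X-X_i)
\end{equation}
for some $z_i\in\CC$ and some quadratic $q_3$. Now regard the $X_i$, the $z_i$ and the free coefficients of $q_1,q_2,q_3$ as fifteen independent parameters. By what we have shown, \eqref{param} defines a dominant rational map $\Aff^{15}\dashrightarrow\Aff^{12}$ over $\QQ$.

Over $k(\Aff^{15})$, let $C$ be the genus one curve $w_1^2=q_1(t)$, $w_2^2=q_2(t)$. Above $t=\infty$ it has four rational points. Let $\iota$ be the involution $w_2\mapsto-w_2$, and let $o$ be the point at infinity where $w_1/t=w_2/t=1$. Since $\iota$ has fixed points, the class of $p-\iota(p)$ has infinite order for a very general point $p$ on any complex curve of this shape. A change of the coordinate $t$ moves $p$ to $o$. So $o-\iota(o)$ has infinite order over $k(\Aff^{15})$.

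Over the function field of $C$, the curve $Y^2=f$ has the points
\[(X_1,z_1w_1),\quad(X_2,z_2w_1),\quad(X_3,z_3w_2),\quad(X_4,z_4w_2).\]
Subtracting from each its image under $Y\mapsto-Y$ gives four points $s_i$ of the Jacobian. They have trace zero, because changing the signs of $w_1$ and $w_2$ changes their signs. At $o$ they specialize to the classes $(X_i,z_i)-(X_i,-z_i)$ on $Y^2=f_\infty(X)$, where $f_\infty$ is the coefficient of $t^2$ in $f$. As the parameters vary, this is a general quartic with four general points on it. So the $s_i$ are linearly independent.

By Lemma \ref{spread} and Theorem \ref{spec} ii), there is a Zariski dense set of parameters in $k^{15}$ for which the $s_i$ remain independent and $C(k)$ is infinite. Having trace zero, the $s_i$ are also independent of the points over $k(t)$. So the rank over $k(C)$ is at least $r+4$. The image of this set of parameters is Zariski dense in $\Aff^{12}$. \qed

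\section*{Appendix}

Here we prove Proposition \ref{complex} when $\#S\leq2$. By \eqref{st} there are then exactly two singular fibres, both additive, and $\bar r=0$. Place them at $0$ and $\infty$. A holomorphic map from the universal covering $\CC$ of $\CC^*$ to the upper half plane is constant, so $j$ is constant. By \eqref{chi} we may assume that the weights are $1-w$ at $0$ and $w$ at $\infty$, with $w\geq1/2$.

\textbf{a) The case $w>1/2$.} For $a\in\CC^*$, the twist by $t-a$ has weights $1-w$, $1/2$ and $w-1/2$ at $0$, $a$ and $\infty$. So it is a rational surface with three additive fibres, and by \eqref{st} it has rank two. Take distinct $a_1,a_2,a_3\in\CC^*$. Adjoining two of the square roots $\sqrt{t-a_i}$ gives a curve $C_0$ of genus zero, and adjoining all three gives a curve $C_1$ of genus one. By \eqref{twists} the ranks are at least $4$ and $6$. The fibres above $0$ remain singular.

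\textbf{b) The case $w=1/2$.} The surface is $ty^2=f(x)$ for a separable cubic $f$. We use a variant of the construction of twists of high rank due to Mestre and to Rubin and Silverberg \cite{RS1,RS2}. The base change $t=f(v)$ gives the curve $f(v)y^2=f(x)$. Its point $(v,1)$ has infinite order, because torsion points have constant abscissa.

For $f(a)\neq0$, let $H_a$ be the elliptic curve $z^2=(v-a)f(v)$, with origin $(a,0)$. Its $j$-invariant is a non-constant rational function of $a$. So for infinitely many $a$ there is an isogeny from $H_a$ to the curve $y^2=f(x)$. An isogeny commutes with negation, so it has the form $(v,z)\mapsto(g_1(v),z\,g_2(v))$ with $g_1$ non-constant. Then $(g_1,g_2)$ is a point of infinite order on the twist $(v-a)f(v)y^2=f(x)$.

Choose three such values $a_1,a_2,a_3$. Adjoining two, respectively three, of the square roots $\sqrt{v-a_i}$ to $\CC(v)$ gives curves $C_0$ and $C_1$ of genus zero and one. Their degrees over the $t$-line are $12$ and $24$. By \eqref{twists} the ranks are at least $3$ and $4$. The fibres above the roots of $f$ remain singular. \qed

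\end{document}
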